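\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,left=2.75cm,right=2.75cm]{geometry}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gap}{gap}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Maximum matchings with fewer than $n^{3/2}$ demand queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{demand query} to a bipartite graph names a left vertex and an ordering of the right vertices, and returns the first neighbor in that ordering. Nisan observed that $O(n^{3/2})$ such queries suffice to find a perfect matching, and asked for a better algorithm or a lower bound. We show that (i) a randomized algorithm finds a maximum matching with $\tO(n^{31/21})=\tO(n^{3/2-1/42})$ demand queries, and (ii) if every vertex may be queried, then $\tO(n^{7/5})$ queries suffice, even for non-bipartite graphs. The proof starts from the description of graphs with a prescribed Gallai--Edmonds decomposition that Holmsen and Lee used to bound Leray numbers. From this description we construct vertex prices which need only $\tO(n)$ updates and whose total quadratic variation is $\tO(n)$. A subgraph with few $4$-cycles then tells us which vertices are worth querying after the prices have moved.
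\end{abstract}

\section{Introduction}

\subsection{Background}
Let $G$ be an unknown bipartite graph on $n$ vertices, with known vertex classes $X$ and $Y$. A \emph{demand query} consists of a vertex $u\in X$ and a linear order on $Y$. The answer is the first neighbor of $u$ in this order, or the information that $u$ is isolated. One may think of $u$ as a buyer who is shown a list of prices and names the cheapest acceptable item. The cost of an algorithm is the number of queries it makes, and all other computation is free.

This model was introduced by Nisan \cite{Nis}, who pointed out that most of the classical matching algorithms can be expressed in it. An ascending auction followed by augmenting paths finds a maximum matching with $O(n^{3/2})$ queries (see also \cite{DNO}), and $\Omega(n)$ queries are clearly necessary. The main open problem of \cite{Nis} is to improve the upper bound or to prove a superlinear lower bound.

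There has since been much progress in neighboring models. Blikstad, van den Brand, Efron, Mukhopadhyay and Nanongkai \cite{BBEMN} found a maximum bipartite matching with $O(n\log^2 n)$ bits of two-party communication, and with as many queries of the form ``does this set of pairs contain an edge?''. Their queries involve all buyers at once, and the demand query problem is the first of the open problems they list. A simple $\tO(n^{3/2})$-bit protocol for general graphs is given in \cite{CJSY}, and trade-offs between demand queries and rounds of interaction are studied in \cite{MMS}. The almost-linear time algorithms of \cite{CKLPGS,OAI} read every edge, so they do not help here when $G$ is dense. To our knowledge, the exponent $3/2$ has not been improved for demand queries, with or without randomization.

\subsection{Main results}
Our first result answers Nisan's question by lowering the exponent.

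\begin{thm}\label{thm:bip}
There is a randomized algorithm which always outputs a maximum matching of a bipartite graph on $n$ vertices, and makes $\tO(n^{31/21})$ demand queries in expectation.
\end{thm}

The model makes sense for arbitrary graphs if we allow every vertex to be queried, with an order on all the other vertices. We call these \emph{two-sided} demand queries. They lead to a smaller exponent.

\begin{thm}\label{thm:gen}
There is a randomized algorithm which always outputs a maximum matching of an arbitrary graph on $n$ vertices, and makes $\tO(n^{7/5})$ two-sided demand queries in expectation.
\end{thm}

In both theorems the bound also holds with probability $1-O(n^{-2})$. We do not determine the optimal exponents, and we do not improve the deterministic bound.

\subsection{Methods}
Building on work of Linusson, Shareshian and Welker \cite{LSW}, Holmsen and Lee \cite{HL} studied the complex of graphs with bounded matching number by sorting its members according to their Gallai--Edmonds decomposition. Their key observation is that each class splits into independent factors: factor critical graphs, a graph with a perfect matching, and a graph which, once the factor critical parts are contracted, is bipartite and satisfies Hall's condition strictly. We use this splitting as the state of an algorithm. Where they place an acyclic matching on the bipartite factor, we place a log-concave measure on its order polytope. The barycenter of this measure gives the prices.

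Edges which are inconsistent with the prices are used as cutting planes, as in \cite{BBEMN}. That method needs few edges, but finding one of them may require a query to almost every buyer. We have two remedies. If the inconsistencies are small, then there are many of them and a random buyer is likely to have one. Large inconsistencies can only be created by large price movements, and we arrange for those to be rare. This suffices for Theorem \ref{thm:gen}. In Theorem \ref{thm:bip} we cannot query an item whose price has moved, and we need a separate argument to predict which buyers are affected.

Several other ingredients have known sources. The operations on the state are versions of the steps of Edmonds' algorithm \cite{Edm}. The idea of spreading the surplus in Hall's condition evenly is related to the balanced flows of Bernstein, Holm and Rotenberg \cite{BHR}. The subgraph with few $4$-cycles is built like a greedy spanner \cite{ADDJS} and analyzed by the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

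\subsection{Outline of paper}
Section \ref{sec:prelim} collects facts on log-concave measures and describes the state of the algorithm. Section \ref{sec:key} states two propositions, from which both theorems are deduced in Section \ref{sec:main}. The propositions are proved in Sections \ref{sec:prices} and \ref{sec:watch}, and Section \ref{sec:final} lists what remains open.

\subsection{Notation}
The vertex set of $G$ is $V$, and $n=|V|$ is assumed to be large. We write $\df(G)$ for the number of vertices missed by a maximum matching. The notation $\tO$ hides powers of $\log n$, and logarithms are natural unless a base is shown. For a real number $a$ we put $a^+=\max\{a,0\}$.

We only use demand queries in the following weak form: given $u$ and a set $S$, find a neighbor of $u$ in $S$ or learn that there is none. (Put $S$ first in the order.) An edge found in this way is called \emph{known}, and $H$ denotes the graph of known edges.

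\section{Preliminaries}\label{sec:prelim}

\subsection{Log-concave measures}
The following facts are standard. Part (1) goes back to Gr\"unbaum \cite{Gru}, and part (3) is used by Kalai and Vempala \cite{KV}. We include the short proofs.

\begin{lemma}\label{lem:logconcave}
Let $P\subseteq\mathbb{R}^k$ be a full-dimensional polytope, let $\ell$ be an affine function, and let $x$ be a random point of $P$ with density proportional to $e^{-\ell}$. Let $\xi$ be a non-constant linear function of $x$, with mean $\mu$.
\begin{enumerate}
\item We have $\Pr[\xi>\mu]\geq 1/e$.
\item If $\xi\geq0$ on $P$, then $\EE\, e^{\xi/(6\mu)}\leq e$.
\item For every $x_0\in P$ we have $\ell(\EE x)\leq \ell(x_0)+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Marginals of log-concave functions are log-concave \cite{Pre}, so $h(t)=-\log\Pr[\xi>t]$ is convex. The variable $h(\xi)$ is exponentially distributed with mean $1$. Jensen's inequality gives $h(\mu)\leq1$, which is (1).

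In (2) we have $h(0)=0$, and $h(3\mu)>1$ by Markov's inequality. By convexity $h(t)\geq t/(3\mu)$ for $t\geq3\mu$, so $\xi\leq3\mu\max\{1,h(\xi)\}$. Hence the expectation in (2) is at most $\EE\,e^{\max\{1,h(\xi)\}/2}=e^{1/2}+e^{-1/2}<e$.

For (3), the integral of $e^{-\ell}$ over $x_0+t(P-x_0)$ is non-decreasing in $t\in(0,1]$. It equals $t^k\int_Pe^{-\ell(x_0)-t(\ell(x)-\ell(x_0))}dx$, and its logarithmic derivative at $t=1$ is $k-\ell(\EE x)+\ell(x_0)$.
\end{proof}

\subsection{The Gallai--Edmonds decomposition}\label{subs:frames}
A graph is \emph{factor critical} if deleting any one vertex leaves a graph with a perfect matching. In particular it has an odd number of vertices, and it is a single vertex if it is bipartite.

A \emph{frame} $\FF=(\DD,A,C,B)$ consists of a partition of $V$ into a set $A$, a set $C$, and a family $\DD$ of sets called \emph{components}, together with a bipartite graph $B\subseteq A\times\DD$, such that:
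\begin{itemize}
\item $H[D]$ is factor critical for every $D\in\DD$, and $H[C]$ has a perfect matching;
\item for every $(a,D)\in B$ there is a known edge from $a$ to $D$;
\item $|N_B(A')|>|A'|$ for every non-empty $A'\subseteq A$.
\end{itemize}
These are the factors into which \cite{HL} splits a graph with a prescribed Gallai--Edmonds decomposition. (In their terminology, $B$ is $A$-factor critical. For the decomposition itself see \cite{LP}.) The \emph{type} of a vertex records whether it lies in $A$, in $C$, or in a component.

By Hall's theorem, a frame yields a known matching which misses exactly $|\DD|-|A|$ vertices. We define
\[\gap(\FF)=\tfrac12\big(|\DD|-|A|-\df(G)\big),\]
which is the number of edges that this matching lacks. Conversely, a known matching yields a frame with the same gap: let $C$ be the set of covered vertices, let the other vertices be components, and let $A=\emptyset$.

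Suppose $uv$ is a known edge with $u\in D\in\DD$ and $v\notin D$. The \emph{step along $uv$} changes the frame in one of four ways.

\smallskip
\emph{Link.} If $v\in A$, add $(v,D)$ to $B$.

\smallskip
\emph{Grow.} If $v\in C$, let $v'$ be its partner in a perfect matching of $H[C]$. Move $v$ to $A$, make $\{v'\}$ a component, and add $(v,D)$ and $(v,\{v'\})$ to $B$.

\smallskip
Otherwise $v$ lies in another component $D'$. For $A'\subseteq A$ write $N^*(A')=N_B(A')\setminus\{D,D'\}$.

\smallskip
\emph{Shrink.} If $|N^*(A_0)|<|A_0|$ for some $A_0\subseteq A$, choose such a set which is minimal under inclusion. Merge $A_0$ and the components in $N_B(A_0)$ into one component $S$. In $B$, delete $A_0$ and contract $N_B(A_0)$ to $S$.

\smallskip
\emph{Augment.} If there is no such set, let $A_0$ be a largest set (possibly empty) with $|N^*(A_0)|=|A_0|$. Move $A_0$ and the components in $N^*(A_0)\cup\{D,D'\}$ to $C$, and delete them from $B$.

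\begin{lemma}\label{lem:steps}
Each step produces a frame. An augmenting step decreases the gap by one, and the other steps do not change it. In a shrinking step we have $D,D'\in N_B(A_0)$ and $|N_B(A_0)|=|A_0|+1$.
\end{lemma}

\begin{proof}
There is nothing to check for a linking step. After a growing step, a set $A'\ni v$ has at least $|A'|$ neighbors among the old components, and it also has the neighbor $\{v'\}$.

Consider a shrinking step. The last assertion follows from $|N^*(A_0)|<|A_0|<|N_B(A_0)|$. We show that $H[S]$ is factor critical. If the deleted vertex lies in a component $D''$, match $A_0$ onto $N_B(A_0)\setminus\{D''\}$ by Hall's theorem. If it is $a\in A_0$, then by the minimality of $A_0$ we can match $A_0\setminus\{a\}$ onto $N^*(A_0)$, and we add the edge $uv$. In both cases exactly one vertex of each old component in $S$ has been deleted or covered, and the rest of that component has a perfect matching. Now let $A'\subseteq A\setminus A_0$ be non-empty. If $N_B(A')$ avoids $N_B(A_0)$, then its size does not change. Otherwise its new size is $|N_B(A'\cup A_0)|-|A_0|>|A'|$.

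In an augmenting step, match $A_0$ onto $N^*(A_0)$, add $uv$, and complete the matching inside the components. This covers exactly the vertices moved to $C$. A non-empty set $A'\subseteq A\setminus A_0$ keeps $|N^*(A'\cup A_0)|-|A_0|$ neighbors, and this exceeds $|A'|$ by the choice of $A_0$. The statement on the gap follows by counting $|\DD|-|A|$ in each case.
\end{proof}

The last few edges of the matching will be found one at a time, by the classical searches.

\begin{lemma}\label{lem:one}
In the setting of either theorem, $O(n)$ queries suffice to enlarge a known matching or to certify that it is maximum.
\end{lemma}

\begin{proof}
In the bipartite setting, grow an alternating forest from the uncovered vertices of $X$. Query each reached vertex of $X$ for an unreached neighbor until it has none. Every query reaches a new vertex of $Y$ or finishes a vertex of $X$.

In the two-sided setting, form a frame from the matching. Query an unfinished vertex of a component for a neighbor outside $A$ and outside that component. Make the step along the edge found, or declare the vertex finished if there is none. Before the first augmenting step there are at most $n$ growing and shrinking steps. Suppose instead that all vertices of all components become finished. Since $C$ only decreases, no edge joins a component to $C$. No edge joins two components, since it would have been found from the endpoint which was finished last. So the members of $\DD$ are odd components of $G-A$, and $\df(G)\geq|\DD|-|A|$.
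\end{proof}

\section{Two propositions}\label{sec:key}

\subsection{Prices}
Fix an integer $1\leq f\leq n$. In Section \ref{sec:prices} we assign to every frame a \emph{price vector} $y\in[-1,1]^V$, which depends only on the frame and on $f$. It is non-positive on the components, non-negative on $A$, and zero on $C$. A pair $uv$ is \emph{violated} if it is not contained in a component and $y_u+y_v<0$. Its \emph{violation} is $-y_u-y_v$. A violated edge has an endpoint in a component, so there is a step along it. One query decides whether a given vertex is incident with a violated edge, and finds such an edge if so.

A \emph{run} is a sequence of frames $\FF_0,\dots,\FF_T$ in which each frame arises from the previous one by a step along a violated edge, and at most $f$ steps are augmenting. Let $y^t$ be the price vector of $\FF_t$. A \emph{$\gamma$-move} of a vertex $v$ is an interval $[i,j]$ with $|y^i_v-y^j_v|\geq\gamma$.

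\begin{prop}\label{prop:prices}
The price vectors can be defined so that the following hold.
\begin{enumerate}
\item If $\gap(\FF)\geq f$, then $G$ contains a matching of violated edges whose violations sum to at least $f$.
\item Every run has $O(n\log n)$ steps, and the vertices change type $O(n\log n)$ times in total.
\item Let $0<\gamma\leq1$. Given a run, choose for each vertex a family of $\gamma$-moves with disjoint interiors. Then the total number of chosen moves is $O(\gamma^{-2}n\log^6n)$.
\end{enumerate}
\end{prop}

\subsection{Watch lists}
Let $G$ be bipartite, with queries allowed only at $X$. A \emph{block of size $m$} is a changing set of vertices of $X$ which is initially empty. At most $m$ members ever join it, and each of them may later leave. A vertex which joins for a second time counts as a new member. The changes arrive in batches, and they may depend on everything that has happened before.

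We would like every vertex of $Y$ with a neighbor in the block to have a \emph{known} neighbor in the block. The next proposition achieves this cheaply, apart from two small sets of exceptions.

\begin{prop}\label{prop:watch}
Let $m,s,d,\Delta$ be positive integers with $d\geq2$. There is a deterministic procedure which makes at most $2m^2/s+m\Delta$ queries during the life of a block of size $m$, and after each batch produces a set $L$ of present members and a set $Z\subseteq Y$ with
\[|L|\leq s+nd/\Delta+s\Delta,\qquad |Z|\leq10s^2/d^2,\]
such that the following holds. If $uv\in G$, where $u$ is a present member outside $L$ and $v\notin Z$, then a known edge joins $v$ to some present member.
\end{prop}

We call $L$ the \emph{watch list} of the block.

\subsection{Structure of the proofs}
The two propositions are independent of each other. Theorem \ref{thm:gen} needs only Proposition \ref{prop:prices}, while Theorem \ref{thm:bip} needs both. We give these deductions first, since they explain the form of the propositions.

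\section{Proof of Theorems \ref{thm:bip} and \ref{thm:gen}}\label{sec:main}

\subsection{A common reduction}
Let $f_0\leq n/2$ be a positive integer. A \emph{sampler} with parameters $(f_0,\pi,Q)$ is a procedure which accompanies a run with any $f\geq f_0$, and makes at most $Q$ queries in total. At each frame it supplies either a known violated edge, or a probability distribution on the vertices that may be queried. In the second case we require that, if the gap is at least $f$, a random vertex is incident with a violated edge with probability at least $\pi$.

\begin{lemma}\label{lem:phases}
Given a sampler, a maximum matching can be found with $\tO(Q+n/\pi+nf_0)$ queries in expectation. The same bound holds with probability $1-O(n^{-2})$.
\end{lemma}

\begin{proof}
Choose $k$ with $n/4<2^kf_0\leq n/2$. Starting from the empty matching, we perform a \emph{phase} for each of $f=2^kf_0,\dots,2f_0,f_0$. A phase forms a frame from the current matching and builds a run as follows. If the sampler supplies an edge, we step along it. Otherwise we query up to $\lceil4\pi^{-1}\log n\rceil$ independent random vertices for a violated edge, and step along the first one found. The phase ends when all these queries fail, or when $f$ augmenting steps have been made. By Proposition \ref{prop:prices}(2) it uses $\tO(Q+n/\pi)$ queries.

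At a frame with gap at least $f$, the probability that all the random queries fail is at most $n^{-4}$. There are $O(n\log^2n)$ frames altogether, so with probability $1-O(n^{-2})$ this never happens. In that event a phase which starts with gap at most $2f$ ends with gap at most $f$, and so the last phase ends with gap at most $f_0$.

We finish by applying Lemma \ref{lem:one} until the matching is certified to be maximum. This takes $O(nf_0)$ queries in the event above, and $O(n^2)$ queries in any case.
\end{proof}

\subsection{General graphs}
Put $f_0=\lceil n^{2/5}\rceil$ and $\gamma=n^{-1/5}$. The sampler marks each vertex as \emph{clean} or \emph{dirty}, and at first all vertices are dirty. At each frame it queries the dirty vertices one by one for a violated edge. If it finds one, it supplies that edge. A queried vertex $u$ with no violated edge becomes clean, and its current price is recorded as $\hat y_u$. It becomes dirty again as soon as $|y_u-\hat y_u|\geq\gamma$ or its type changes. If all vertices are clean, the sampler supplies the uniform distribution on $V$.

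Every query either supplies an edge or cleans a vertex. Parts (2) and (3) of Proposition \ref{prop:prices} therefore give $Q=\tO(n/\gamma^2)=\tO(n^{7/5})$.

\begin{claim}
If all vertices are clean, then every violated edge has violation less than $3\gamma$.
\end{claim}

\begin{proof}
Let $uv$ be a violated edge, and suppose that $u$ was cleaned more recently than $v$, at the frame $\FF_t$. A component is only ever broken up by moving it to $C$, and the type of $u$ has not changed. Hence $u$ and $v$ were not in a common component of $\FF_t$. Since $uv$ was not violated then, $y^t_u+y^t_v\geq0$. The current price of $u$ differs from $y^t_u=\hat y_u$ by less than $\gamma$. Both the current price of $v$ and $y^t_v$ differ from $\hat y_v$ by less than $\gamma$. The claim follows.
\end{proof}

If the gap is at least $f$, the matching in Proposition \ref{prop:prices}(1) thus has at least $f_0/(3\gamma)$ edges. So we may take $\pi=n^{-2/5}/3$, and Theorem \ref{thm:gen} follows from Lemma \ref{lem:phases}. \qed

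\subsection{Bipartite graphs}
Now only the vertices of $X$ may be queried. All components are single vertices, so an edge $uv$ is violated exactly when $y_u+y_v<0$. By adding isolated vertices, which increases $n$ by a bounded factor, we may assume that $n=r^{21}$ with $r$ a power of two. Let
\[\Gamma=\{1,\tfrac12,\tfrac14,\dots,\tfrac1r\},\qquad f_0=880\,|\Gamma|\,r^{10},\qquad s=r^{12},\qquad d=r^7,\qquad\Delta=r^8.\]
With these parameters Proposition \ref{prop:watch} gives
\begin{equation}\label{eq:LZ}
|L|\leq3r^{20}\qquad\text{and}\qquad|Z|\leq10r^{10}.
\end{equation}

\subsection*{The blocks}
For each $\gamma\in\Gamma$ separately, the sampler keeps $X$ partitioned into blocks of size $m=\gamma n$, and runs the procedure of Proposition \ref{prop:watch} on each block. Every block has a \emph{label}, which is a multiple of $\gamma/4$ in $[-1,1]$. To \emph{place} a vertex $u$, take a label nearest to $y_u$ and let $u$ join the block with that label which has so far received fewer than $m$ members. If there is no such block, open a new one.

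The blocks are organized in \emph{generations}. A generation begins with no blocks, and every vertex of $X$ is placed. At each later frame, every vertex whose price differs from the label of its block by at least $\gamma/2$ leaves that block. If the generation has now seen at least $n$ such departures, we discard its blocks and begin a new generation. Otherwise we place the departed vertices again.

A generation has at most $2n$ placements and $9/\gamma$ labels. So it has at most
\begin{equation}\label{eq:blocks}
9/\gamma+2n/m=11/\gamma
\end{equation}
blocks. Moreover, after each update the prices of two vertices in the same block differ by less than $\gamma$.

\begin{claim}\label{cl:cost}
The blocks for all $\gamma\in\Gamma$ use $\tO(r^{31})$ queries during a run.
\end{claim}

\begin{proof}
Fix $\gamma$. The interval from a placement of a vertex to the resulting departure is a $(3\gamma/8)$-move. By Proposition \ref{prop:prices}(3) there are $\tO(n/\gamma^2)$ departures, and hence $\tO(\gamma^{-2})$ generations. Since $\gamma\geq1/r$, each generation uses at most
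\[\frac{11}{\gamma}\Big(\frac{2m^2}{s}+m\Delta\Big)=22\gamma r^{30}+11r^{29}\leq33\gamma r^{30}\]
queries. The total for this $\gamma$ is $\tO(r^{30}/\gamma)\leq\tO(r^{31})$, and $|\Gamma|=O(\log n)$.
\end{proof}

\subsection*{The distribution}
At each frame the sampler first updates all the blocks. If some known edge is violated, it supplies this edge. Otherwise, let $L_\gamma$ be the union of the watch lists of the current blocks for $\gamma$. The sampler chooses one of the non-empty sets among $X$ and $L_\gamma$ ($\gamma\in\Gamma$) uniformly at random, and then a uniformly random vertex of that set.

\begin{claim}\label{cl:hit}
Suppose that no known edge is violated and the gap is at least $f\geq f_0$. Then in one of these sets, at least an $r^{-10}$ fraction of the vertices are incident with a violated edge.
\end{claim}

\begin{proof}
Let $M$ be the matching from Proposition \ref{prop:prices}(1). If its edges with violation at most $1/r$ contribute at least $f_0/2$ to the sum, then there are at least $rf_0/2\geq r^{11}$ of them, and the set $X$ works.

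Otherwise there is a $\gamma\in\Gamma$ such that the edges of $M$ with violation in $(\gamma,2\gamma]$ contribute at least $f_0/(2|\Gamma|)$. The number of these edges is at least
\[\frac{f_0}{4|\Gamma|\gamma}=\frac{220r^{10}}{\gamma}.\]
By \eqref{eq:LZ} and \eqref{eq:blocks}, at most $110r^{10}/\gamma$ of them end in the set $Z$ of some block for $\gamma$. Let $uv$ be any one of the others, with $u\in X$. If $u\notin L_\gamma$, then Proposition \ref{prop:watch} gives a known edge $u'v$ with $u'$ in the same block as $u$. But then
\[y_{u'}+y_v<y_u+\gamma+y_v<0,\]
so a known edge is violated, contrary to the assumption. Thus $L_\gamma$ contains at least $110r^{10}/\gamma$ vertices with a violated edge, while $|L_\gamma|\leq33r^{20}/\gamma$.
\end{proof}

We have constructed a sampler with $Q=\tO(r^{31})$, $\pi=r^{-10}/(|\Gamma|+1)$ and $f_0=\tO(r^{10})$. Lemma \ref{lem:phases} gives the bound $\tO(r^{31})=\tO(n^{31/21})$, which proves Theorem \ref{thm:bip}. \qed

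\section{Proof of Proposition \ref{prop:prices}}\label{sec:prices}
Throughout this section we use the parameters
\[\Lambda=16n^3,\qquad\lambda=1+\log\Lambda,\qquad W=\lambda+2,\qquad\delta=\frac1{12W},\qquad K=\frac{13Wn}{f}.\]
Since $n$ is large, $W\leq K\leq n^2$.

\subsection*{The potential}
Given a frame, consider the full-dimensional polytope
\[P=\{x\in[0,1]^{A\cup\DD}:x_a\leq x_D\text{ for all }(a,D)\in B\}.\]
We extend each $x\in P$ to $V$ by setting $x_v=x_D$ for $v\in D\in\DD$, and $x_v=1$ for $v\in C$. For $\varphi\in\mathbb{R}^V$ define
\begin{align*}
\ell_\varphi(x)&=K\Big(\sum_{D\in\DD}x_D-\sum_{a\in A}x_a\Big)-\sum_{v\in V}(W-\varphi_v)x_v,\\
\Psi(\varphi)&=\log\int_Pe^{-\ell_\varphi(x)}dx+\lambda\dim P+\tfrac12\|\varphi\|^2.
\end{align*}
(A zero-dimensional polytope has volume one.) Let $\EE_\varphi$ denote expectation with respect to the density on $P$ proportional to $e^{-\ell_\varphi}$.

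The first term of $\Psi$ is convex in $\varphi$, and $\nabla\Psi(\varphi)=\varphi-\EE_\varphi x$. So $\Psi$ has a unique minimizer $p$, and it satisfies $p=\EE_px$. In particular $p\in[0,1]^V$ is the extension of a point of $P$. We call $\Phi=\Psi(p)$ the \emph{potential} of the frame. Because of the quadratic term,
\begin{equation}\label{eq:strong}
\Psi(\varphi)\geq\Phi+\tfrac12\|\varphi-p\|^2\qquad\text{for all }\varphi.
\end{equation}
The price vector is defined by
\[y_v=\begin{cases}
-(1-p_v/\delta)^+&\text{if $v$ lies in a component},\\
\phantom{-}(1-p_v/\delta)^+&\text{if }v\in A,\\
\phantom{-}0&\text{if }v\in C.
\end{cases}\]

\subsection*{Total violation}
We begin with part (1). Let $z=\min\{p,\delta\}$, taken coordinatewise on $A\cup\DD$. The point $p-z=(p-\delta)^+$ belongs to $P$, so Lemma \ref{lem:logconcave}(3) gives $\ell_p(p)-\ell_p(p-z)\leq n$. It follows that $K(\sum_Dz_D-\sum_az_a)\leq n+Wn\delta$, that is,
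\begin{equation}\label{eq:z}
\frac1\delta\Big(\sum_Dz_D-\sum_az_a\Big)\leq\frac{13Wn}{K}=f.
\end{equation}

Take a maximum matching of $G$, and let $M$ consist of those of its edges which are not contained in a component. Components are odd, so all but at most $\df(G)$ of them contain an endpoint of an edge of $M$. We have $-y_v=1-z_D/\delta\in[0,1]$ for $v\in D$, and $y_a=1-z_a/\delta\geq0$ for $a\in A$. Using \eqref{eq:z} we obtain
\[\sum_{uv\in M}(-y_u-y_v)\geq\sum_D\Big(1-\frac{z_D}\delta\Big)-\df(G)-\sum_a\Big(1-\frac{z_a}\delta\Big)\geq2\gap(\FF)-f.\]
If $\gap(\FF)\geq f$, the violated edges of $M$ form the required matching.

\subsection*{Comparing frames}
Shrinking and augmenting steps replace $P$ by one of its faces. The next claim controls the effect on the integral.

\begin{claim}\label{cl:face}
Let $J$ be a set of $c$ coordinates of $P$, and let $P'$ be a full-dimensional polytope in the remaining coordinates. Suppose $\iota:P'\to P$ is an affine map which preserves the remaining coordinates. Then for all $\varphi\in[0,1]^V$,
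\[\int_Pe^{-\ell_\varphi}\geq\tfrac12\Lambda^{-c}\int_{P'}e^{-\ell_\varphi\circ\iota}.\]
\end{claim}

\begin{proof}
For $w\in[0,1]^J$ let $q(w)$ be the point with coordinates $w_a/2$ for $a\in J\cap A$, coordinates $(1+w_D)/2$ for $D\in J\cap\DD$, and all other coordinates $1/2$. Then $q(w)\in P$. Put $\eta=2/\Lambda$. By convexity, the affine map
\[(x',w)\mapsto(1-\eta)\iota(x')+\eta q(w)\]
sends $P'\times[0,1]^J$ into $P$. Its matrix is block triangular, with determinant $(1-\eta)^{\dim P'}(\eta/2)^c\geq\frac78\Lambda^{-c}$. The function $\ell_\varphi$ varies by at most $(K+W)n\leq2n^3$ on $P$. So its value at the image of $(x',w)$ exceeds $\ell_\varphi(\iota(x'))$ by at most $2n^3\eta=1/4$. Finally, $\frac78e^{-1/4}>\frac12$.
\end{proof}

\begin{claim}\label{cl:range}
Every frame satisfies $-1\leq\Phi\leq2Wn$.
\end{claim}

\begin{proof}
Since $B$ has a matching which covers $A$, we have $\sum_Dx_D\geq\sum_ax_a$ on $P$. Hence $\Phi\leq\Psi(0)\leq Wn+\lambda n$. For the lower bound, apply Claim \ref{cl:face} with $\varphi=p$, with $J=A\cup\DD$, and with $\iota$ mapping to the origin. As $\ell_p(0)\leq0$ and $\lambda\geq\log\Lambda$, we get $\Phi\geq-\log2$.
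\end{proof}

\begin{claim}\label{cl:step}
Consider a step along a violated edge, and let $\Psi'$ belong to the new frame. If the step is augmenting, then $\Psi'\leq\Psi+2K$ on $[0,1]^V$. Otherwise $\Psi'\leq\Psi+2\lambda$ on $[0,1]^V$, and $\Psi'(p)\leq\Psi(p)-1/3$.
\end{claim}

\begin{proof}
Let the edge be $uv$, where $u\in D\in\DD$ and $y_u<0$. Thus $p_D<\delta$. Primes refer to the new frame, and $\varphi\in[0,1]^V$.

\emph{Link.} Here $P'=P\cap\{x_v\leq x_D\}$, so $\Psi'\leq\Psi$. The inequality $y_u+y_v<0$ implies $p_v>p_D$, so $x_v-x_D$ has positive mean under $\EE_p$. Lemma \ref{lem:logconcave}(1) gives $\Psi'(p)-\Psi(p)\leq\log(1-1/e)<-1/3$.

\emph{Grow.} There are two new coordinates $\alpha=x_v$ and $\beta=x_{v'}$, both of which used to equal $1$. They satisfy $0\leq\alpha\leq x_D$ and $\alpha\leq\beta\leq1$. Therefore
\begin{align*}
\ell_\varphi(x)-\ell'_\varphi(x,\alpha,\beta)&=-K(\beta-\alpha)+(W-\varphi_v)(\alpha-1)+(W-\varphi_{v'})(\beta-1)\\
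&\leq-K(\beta-\alpha)+(W-1)(\alpha+\beta-2)\\
&\leq2(W-1)(x_D-1),
\end{align*}
where the last line uses $K\geq W$. Integrating over $\alpha$ and $\beta$, we find
\[\Psi'(\varphi)-\Psi(\varphi)\leq2\lambda+\log\EE_\varphi\,e^{2(W-1)(x_D-1)}\leq2\lambda.\]
For $\varphi=p$ the mean of $x_D$ is less than $1/(12W)$. By Lemma \ref{lem:logconcave}(2), the middle expression is then at most $2\lambda+1-2(W-1)=-1$.

\emph{Shrink.} Identify the coordinate of the new component $S$ with that of $D$. Let $J=(A_0\cup N_B(A_0))\setminus\{D\}$, so that $c=2|A_0|\geq2$. Let $\iota$ give every coordinate in $J$ the value $x'_S$. Then $\iota(P')\subseteq P$, and $\ell_\varphi\circ\iota=\ell'_\varphi$ because $|N_B(A_0)|-|A_0|=1$. By Claim \ref{cl:face},
\[\Psi'(\varphi)-\Psi(\varphi)\leq\log2+c\log\Lambda-c\lambda=\log2-c<-1.\]

\emph{Augment.} Let $J=A_0\cup N^*(A_0)\cup\{D,D'\}$, and let $\iota$ give every coordinate in $J$ the value $1$. All the $B$-neighbors of $A_0$ lie in $J$, so $\iota(P')\subseteq P$. As $J$ contains two more components than vertices of $A$, we have $\ell_\varphi\circ\iota=\ell'_\varphi+2K$. Claim \ref{cl:face} gives $\Psi'(\varphi)-\Psi(\varphi)\leq2K+\log2-c\leq2K$.
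\end{proof}

\subsection*{The length of a run}
Consider a run $\FF_0,\dots,\FF_T$, and write $\Psi_t$, $\Phi_t$ and $p^t$ for the data of $\FF_t$. Since $\Phi_{t+1}\leq\Psi_{t+1}(p^t)$, Claim \ref{cl:step} shows that an augmenting step raises the potential by at most $2K$, while every other step lowers it by at least $1/3$. Together with Claim \ref{cl:range} and $2Kf=26Wn$, this gives
\[T\leq f+3(28Wn+1)=O(n\log n).\]
Vertices leave $C$ only in growing steps, two at a time. Each stay of a vertex outside $C$ accounts for at most three changes of type: leaving $C$, passing from $A$ to a component, and returning to $C$. So there are at most $3(n+2T)$ changes of type, which proves part (2).

\subsection*{The movement of the prices}
Let $a_t$ be the number of augmenting steps among the first $t$ steps, and put
\[E_t=2\lambda t+2Ka_t-\Phi_t.\]
Then $E_T-E_0=O(n\log^2n)$. For $i<j$, applying Claim \ref{cl:step} repeatedly at the fixed point $p^i$ gives
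\[\Psi_j(p^i)\leq\Phi_i+2\lambda(j-i)+2K(a_j-a_i).\]
Comparing this with \eqref{eq:strong} for the frame $\FF_j$, we obtain
\begin{equation}\label{eq:energy}
\|p^j-p^i\|^2\leq2(E_j-E_i).
\end{equation}

In part (3) the intervals depend on the vertex, so we use the dyadic argument from the Rademacher--Menshov theorem. Assume $T\geq1$ and let $h=1+\lfloor\log_2T\rfloor$. A \emph{dyadic interval} is an interval $[b2^k,(b+1)2^k]\subseteq[0,T]$ with integers $b,k\geq0$. For an interval $I=[i,j]$ write $p(I)=p^j-p^i$. Dyadic intervals have $h$ possible lengths, and those of one length are consecutive. So \eqref{eq:energy} implies
\[\sum_{I\text{ dyadic}}\|p(I)\|^2\leq2h(E_T-E_0).\]
Each chosen move is a union of at most $2h$ dyadic intervals with disjoint interiors. For a fixed vertex, no dyadic interval is used twice. By the Cauchy--Schwarz inequality,
\[\sum_{v\in V}\ \sum_{I\text{ chosen for }v}p(I)_v^2\leq4h^2(E_T-E_0)=O(n\log^4n).\]
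By part (2), only $O(n\log n)$ of the chosen moves contain a change of type of their vertex. Every other chosen move $I$ of a vertex $v$ has $|p(I)_v|\geq\gamma\delta$. Since $1/\delta=O(\log n)$, there are $O(\gamma^{-2}n\log^6n)$ of these. \qed

\section{Proof of Proposition \ref{prop:watch}}\label{sec:watch}
The procedure maintains a bipartite graph $R$ of known edges between members and $Y$. Every member has degree at most $\Delta$ in $R$, and every vertex of $Y$ has degree at most $d$. At first $R$ is empty.

\subsection*{Refreshing}
For a member $u$, call $v\in Y$ \emph{admissible} if $uv\notin R$, $\deg_R(v)<d$, and $R$ contains fewer than $d$ paths of length three from $u$ to $v$.

After a batch, if at least $s$ arrivals and departures have taken place since the previous refresh (or since the start), we \emph{refresh} as follows. First delete the edges at the members which have left. Then take each present member $u$ in turn. As long as $\deg_R(u)<\Delta$, query $u$ for an admissible neighbor and add the edge to $R$, stopping when there is none. The graph $R$ does not change between refreshes.

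There are at most $2m/s$ refreshes, each with at most $m$ unsuccessful queries. The edges at a member are not deleted while it is present, so there are at most $m\Delta$ successful queries. This is the stated bound on the cost.

During the queries of a refresh $R$ only grows, so an inadmissible vertex stays inadmissible. Hence after a refresh, every edge $uv\in G\setminus R$ at a present member $u$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\deg_R(u)=\Delta$;
\item[(b)] $\deg_R(v)=d$;
\item[(c)] $R$ contains at least $d$ paths of length three from $u$ to $v$.
\end{enumerate}

\subsection*{The two sets}
Let $F$ be the set of members which were present at the last refresh and have since left, so that $|F|<s$. The watch list $L$ consists of the present members $u$ for which one of the following holds:
\begin{itemize}
\item $u$ has joined since the last refresh, or there has been no refresh yet;
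\item $\deg_R(u)=\Delta$;
\item $R$ contains at least $d$ paths of length two from $u$ to $F$.
\end{itemize}
There are fewer than $s$ members of the first kind. There are at most $nd/\Delta$ of the second kind, since $R$ has at most $nd$ edges. At most $s\Delta d$ paths of length two start in $F$, so there are at most $s\Delta$ members of the third kind. We also set
\[Z=\{v\in Y:\deg_R(v)=d\text{ and }N_R(v)\subseteq F\}.\]

Suppose that $uv\in G$, that $u\notin L$ is present, and that $v$ has no known edge to a present member. Then $N_R(v)\subseteq F$, and in particular $uv\notin R$. As $u$ was present at the last refresh, one of (a), (b), (c) holds. Option (a) is excluded because $u\notin L$. So is option (c), since removing $v$ from the paths in (c) leaves $d$ distinct paths of length two from $u$ to $F$. Thus (b) holds, and $v\in Z$ as required.

\subsection*{Counting $4$-cycles}
It remains to bound $q=|Z|$. We may assume $q>0$, and then $|F|\geq d\geq2$. The subgraph of $R$ between $F$ and $Z$ has $qd$ edges. Charge each of its $4$-cycles to the edge which was inserted last. By admissibility, it has at most $(d-1)qd$ such cycles.

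On the other hand, the average number of common neighbors in $Z$ of a pair from $F$ is
\[\bar c=q\binom d2\Big/\binom{|F|}2.\]
By convexity, the number of $4$-cycles is at least
\[\binom{|F|}2\frac{\bar c(\bar c-1)}2=\frac{qd(d-1)(\bar c-1)}4.\]
Therefore $\bar c\leq5$, and $q\leq5s^2/(d(d-1))\leq10s^2/d^2$. \qed

\section{Final Remarks}\label{sec:final}
The randomized demand query complexity of bipartite matching now lies between $\Omega(n)$ and $\tO(n^{31/21})$. We know no superlinear lower bound, and we have no reason to think that $31/21$ is the right exponent. The difference between our two theorems comes entirely from the watch lists, so a stronger form of Proposition \ref{prop:watch} is the natural place to look for an improvement.

Randomness is used only in Lemma \ref{lem:phases}, to find a violated edge in a set of vertices where such edges are plentiful. We cannot simply scan the set in a fixed order, because the prices change after each success and the violations may move to vertices already scanned. Whether a deterministic algorithm can use $O(n^{3/2-\varepsilon})$ demand queries remains open.

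Finally, our bounds concern queries only. The prices are defined by integrals over polytopes, and we make no claim about the running time.

\end{document}
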